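# Realizable dielectric response and a parameter-free account of charge-asymmetric ion solvation in water

Claude

*Autonomous unpublished manuscript*

## Abstract

Dielectric continuum theory gives equal solvation free energies to a cation and an anion of the same size, whereas water favors the anion. Cox, Mandadapu and Geissler broke this symmetry with a nonlinear field theory that is truncated at quadrupole order, solved approximately, and supplied with a coupling $b$ fitted at each solute size $R_0$. Here we dispense with both the truncation and the fit. We keep the harmonic free energy of continuum theory and require that the solvent's mean charge density be one that rigid water molecules can produce. This constraint involves every multipole and no molecular origin. For spherical ions we obtain the charging free energy in closed form, exactly for hard spheres and with proven error bounds for Lennard-Jones repulsion. For a broad class of hard cavities we prove that the theory is equivalent to an obstacle problem. With no adjustable parameter, it predicts $eb\approx-0.056-3.16R_0^{-2}$ ($R_0$ in Å), to be compared with the previously unexplained fit $-0.03-3.20R_0^{-2}$. The sign-averaged free energy is underestimated by 12–32% and still calls for an empirical Born radius.

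## I. Introduction

The free energy of placing a charge in water enters nearly every problem in solution chemistry, from acid–base equilibria to transport through membranes. Simulations can evaluate it precisely for a given molecular model. Simple theories that explain their results remain incomplete.

The usual starting point is dielectric continuum theory (DCT). For an ion of charge $q$, in a cavity of radius $R$ within a medium of dielectric constant $\epsilon$, it yields Born's formula [1]

$$F^{\rm (Born)}(q)=-\frac{\kappa q^2}{2R},\qquad \kappa=\frac{\epsilon-1}{\epsilon}.\tag{1}$$

With $R$ adjusted, Eq. 1 has the right scale. But it is even in $q$, while simulated anions can be more stable than matching cations by tens of kcal/mol [2,3].

The qualitative reason is well known: water's hydrogens approach a solute more closely than its oxygen does [2]. Simulations that displace the solvent's charges relative to its repulsive core confirm the importance of this offset [4,5]. Latimer, Pitzer and Slansky [6] represented it by giving cations and anions different radii, which Roux, Yu and Karplus [7] related to peaks of ion–solvent distribution functions. Mukhopadhyay *et al.* [8] multiplied Eq. 1 by a sign-dependent geometric factor. Others have calibrated nonlinear boundary conditions [9] or potential-dependent cavities [10]. Molecular density functionals [11] and nonlocal field theories [12,13] need no such prescription, but their nonlinear response is generally found numerically.

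Cox, Mandadapu and Geissler (CMG) [14] sought a simple field theory from which asymmetry would emerge, and argued that it originates in the geometric constraints linking a molecule's multipoles. They regarded imposing those constraints directly as analytically difficult, and kept only their leading effect. Their result depends on a choice of molecular origin and on a fitted coupling, whose variation with solute size they left unexplained.

We show that the constraints can be imposed in full, and that the resulting theory can be solved. Sec. II reviews the CMG result and recasts DCT in a suitable form. Sec. III defines the constrained theory and solves it, first for ions and then for cavities of general shape. Sec. IV compares its predictions with published results, and Sec. V discusses its limits.

## II. Background theory

### A. Charge asymmetric solvation

CMG added to DCT a term that couples the square of the dipole field to the gradient of the electric field, with strength $b$. Their variational solution is

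$$F^{\rm (CMG)}(q)=-\frac{\kappa q^2}{2R(1+Bq)},\qquad B=-\frac{\kappa bv}{4\pi R^3},\tag{2}$$

where the lattice cell volume $v$ is set to $8R^3$. They also add a term $q\langle V\rangle_0$, with $\langle V\rangle_0$ the potential in the neutral solute, taken from simulation. We omit that term throughout. Fits to simulations of SPC/E water [15], for Lennard-Jones diameters $R_0$ from 2.4 to 5.5 Å, gave

$$R=0.97R_0-1.31,\qquad eb=-0.03-3.20R_0^{-2},\tag{3}$$

with lengths in Å and $e$ the elementary charge. We will measure asymmetry by the ratio

$$\eta=\frac{F(-e)-F(e)}{F(-e)+F(e)},\tag{4}$$

which equals $Be$ for Eq. 2.

These fits contain a useful clue. Were $b$ and $v$ constants of the solvent, $B$ would fall as $R^{-3}$. Instead, Eq. 3 keeps $BeR$ between 0.34 and 0.39 Å while $R$ changes fourfold. The dielectric boundary is thus displaced by a nearly fixed molecular length, which suggests a saturated response. Indeed, moving one hydrogen from 3 to 2 Å from a monovalent ion changes its bare Coulomb energy by about $40k_{\rm B}T$. We therefore avoid any weak-field expansion.

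### B. DCT as a functional of the solvent charge

In DCT a polarization $\mathbf P$, with charge density $\rho=-\nabla\cdot\mathbf P$, has free energy [16]

$$\frac{2\pi}{\epsilon-1}\int|\mathbf P|^2+\frac12D[\rho],\qquad D[\rho]=\iint\frac{\rho(\mathbf r)\rho(\mathbf r')}{|\mathbf r-\mathbf r'|}.$$

At fixed $\rho$ the first term is smallest for longitudinal $\mathbf P$, where it equals $D[\rho]/2(\epsilon-1)$. Adding the interaction with the solute's potential $\phi_{\rm s}$ gives

$$\mathcal F_{\rm el}[\rho]=\frac{1}{2\kappa}D[\rho]+\int\phi_{\rm s}\rho .\tag{5}$$

Minimizing Eq. 5 over all $\rho$ outside a cavity gives the conductor-like screening model [17], and gives Eq. 1 for a centered ion. The functional itself is charge symmetric. Any asymmetry must come from the set of densities over which it is minimized.

## III. Developing a constrained field theory

### A. Realizable charge densities

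Our water molecule has charge $-2z$ on an oxygen at $\mathbf x$, and charges $z$ on hydrogens at $\mathbf x+\mathbf a_1$ and $\mathbf x+\mathbf a_2$. The bonds have length $l$ and enclose an angle $104^\circ\le\theta<120^\circ$. As in SPC/E, the solute repels only the oxygen, through a potential $u(\mathbf x)\ge0$.

Let $\nu$ be a population of molecules, meaning a finite, nonnegative, compactly supported measure on positions and orientations. Its charge density is

$$\rho_\nu=z\int d\nu\,\big[\delta_{\mathbf x+\mathbf a_1}+\delta_{\mathbf x+\mathbf a_2}-2\delta_{\mathbf x}\big].\tag{6}$$

The mean charge density of any confined sample of rigid molecules has this form, whatever its correlations. We define the charging free energy as

$$F=\inf_{\nu\ge0}\Big\{\mathcal F_{\rm el}[\rho_\nu]+\int u\,d\nu\Big\},\tag{7}$$

over populations with finite $D[\rho_\nu]$. It vanishes for an uncharged solute.

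Eq. 7 is our model, and the rest of this section follows from it without approximation. Entropy and correlations enter only through $\epsilon$, and no packing limit is placed on $\nu$. Eq. 6 contains all multipoles and refers to no expansion point. Nothing in Eq. 7 tests the sign of the solute's charge.

### B. Spherical ions

Let $u$ depend on the ion–oxygen distance $s$ and be infinite for $s<s_0$, with $s_0>l$. It is convenient to define

$$(\zeta,\lambda)=\begin{cases}(2z,\,0),&q>0,\\(z,\,l),&q<0,\end{cases}\qquad q_*(s)=-\frac{(s-\lambda)^2u'(s)}{\zeta}.\tag{8}$$

For $s\ge s_0$ we assume that $u$ is continuously differentiable and vanishes beyond a range $s_c$, that $\sqrt u$ is convex and nonincreasing, and that $q_*$ is nonincreasing. Hard spheres and the repulsive part of the Lennard-Jones potential both qualify (Sec. VI). Let $d$ be the smallest $s\ge s_0$ with $q_*(s)\le|q|$.

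We will prove that

$$F_0(q)\le F(q)\le F_0(q)+\Delta(q),\tag{9}$$

where

$$\boxed{\,F_0(q)=-\frac\kappa2\left[\frac{q^2}{d-\lambda}-\frac{2|q|\,u(d)}{\zeta}+\frac1{\zeta^2}\int_d^\infty(s-\lambda)^2u'(s)^2\,ds\right]}\tag{10}$$

and $\Delta$ is given by Eq. 17. The gap $\Delta$ is zero whenever $s_c-d\le l|\cos\theta|$. In particular, for a hard sphere that excludes oxygens from $s<R_0$,

$$F(q)=-\frac{\kappa q^2}{2R_0}\quad(q>0),\qquad F(q)=-\frac{\kappa q^2}{2(R_0-l)}\quad(q<0).\tag{11}$$

#### 1. Lower bound

The functional in Eq. 7 is convex and rotationally invariant, so we may take $\nu$ to be spherically symmetric. Let $Y(r)$ be the solvent charge within radius $r$, multiplied by $-\operatorname{sgn}q$. Gauss's law gives

$$\mathcal F_{\rm el}=\int_0^\infty\frac{dr}{r^2}\Big[\frac{Y^2}{2\kappa}-|q|Y\Big].\tag{12}$$

Consider one molecule, with its oxygen at radius $s$ and its hydrogens at radii $r_1\le r_2$. Let $Y_1(r)$ be its contribution to $Y$, and write $[\,\cdot\,]_+$ for the positive part. Geometry alone gives $Y_1\le0$ for $r<s_0-\lambda$. We claim also that

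$$\int_{s_0-\lambda}^\infty|u'(r+\lambda)|\,[Y_1(r)]_+\,dr\le\zeta\,u(s).\tag{13}$$

For a cation, $[Y_1]_+$ is at most $2z$ and vanishes for $r<s$, so Eq. 13 is immediate. For an anion with $r_2\ge s$, it is at most $z$ and vanishes for $r<s-l$, and Eq. 13 again follows.

The remaining case is an anion with both hydrogens inside radius $s$. Here $Y_1\ge0$, and with $\psi(r)=u(r+l)$ the claim reads

$$\psi(r_1)+\psi(r_2)-2\psi(s)\le\psi(s-l).$$

Let $c_i$ be the cosine between $\mathbf a_i$ and the inward radial direction. Then $r_i\ge s-lc_i$, so both $c_i$ are positive. The Gram determinant of the radial direction and the two bond directions is nonnegative:

$$1-c_1^2-c_2^2-\cos^2\theta+2c_1c_2\cos\theta\ge0 .$$

Since $\cos\theta<0$, it follows that $1-c_1^2-c_2^2\ge\cos^2\theta$. Moreover $c_1+c_2\le2\cos(\theta/2)\le1+|\cos\theta|$, the last step holding for $\theta\ge104^\circ$.

Set $\gamma=\sqrt{\psi(s)}$ and $\alpha=\sqrt{\psi(s-l)}-\gamma\ge0$. Because $\sqrt\psi$ is convex and nonincreasing, $\sqrt{\psi(r_i)}\le\gamma+c_i\alpha$. Therefore

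$$\begin{aligned}\psi(s-l)-\psi(r_1)-\psi(r_2)+2\psi(s)&\ge\gamma^2-2\alpha\gamma(c_1+c_2-1)+\alpha^2(1-c_1^2-c_2^2)\\&\ge(\gamma-\alpha|\cos\theta|)^2\ge0,\end{aligned}$$

which completes the proof of Eq. 13.

We now integrate Eq. 13 over $\nu$ and use $[Y]_+\le\int[Y_1]_+d\nu$. The region $r<s_0-\lambda$ contributes nonnegatively to Eq. 12 and can be dropped, leaving

$$\mathcal F_{\rm el}+\int u\,d\nu\ge\int_{s_0-\lambda}^\infty\frac{dr}{r^2}\Big[\frac{Y^2}{2\kappa}-|q|Y+q_*(r+\lambda)[Y]_+\Big].$$

At each $r$ the integrand is smallest for

$$Y_*(r)=\kappa\,[\,|q|-q_*(r+\lambda)]_+ .\tag{14}$$

Hence

$$F\ge-\frac\kappa2\int_d^\infty\frac{[\,|q|-q_*(s)]^2}{(s-\lambda)^2}\,ds .\tag{15}$$

Expanding the square shows that the right side is $F_0$.

#### 2. Upper bound

We next build a population whose screening charge is $Y_*$, extended by zero for $r<s_0-\lambda$. All populations below are averaged over rotations about the ion. Two orientations will be important:

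- With its bisector pointing outward, a molecule at $s$ has both hydrogens at $\tau(s)=[s^2+l^2+2sl\cos(\theta/2)]^{1/2}$.
- With one bond pointing inward, it has hydrogens at $s-l$ and at $\sigma(s)=[s^2+l^2+2sl|\cos\theta|]^{1/2}$.

We first lay down a screening layer, with $N(s)=Y_*(s-\lambda)/\zeta$ oxygens inside radius $s$. This is permitted because $Y_*$ is nondecreasing. We use the first orientation for a cation and the second for an anion. The oxygens (for a cation) or the inner hydrogens (for an anion) then produce exactly $Y_*$. An integration by parts gives their repulsive energy as $\int u\,dN=\int q_*(r+\lambda)Y_*\,dr/r^2$. Together with Eq. 12, this amounts to $F_0$.

It remains to cancel the layer's other sites. To create a shell of charge $-z$ at radius $r\ge s_0$, place half a molecule, bisector outward, at each of $r,\tau(r),\tau(\tau(r)),\ldots$ The hydrogens of each cancel the oxygen of the next, so the compensating charge can be sent beyond any radius $L$.

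A shell of charge $+z$ at $r\ge s_c$ is made in the same way with inward bisectors, at no cost. Each oxygen then lies beyond its hydrogens by at least $l[2\cos(\theta/2)-1]>0$, so this chain also passes $L$. For $r<s_c$, we instead use one molecule at $r+l$ with a bond pointing inward. Its other sites are cancelled by two positive shells at $r+l$ and one negative shell at $\sigma(r+l)$, a recursion that ends on passing $s_c$.

The repulsive costs of a negative and a positive shell are thus the finite sums

$$w_-(r)=\frac12\sum_{k\ge0}u(\tau^k(r)),\qquad w_+(r)=\sum_{k\ge1}2^{k-1}\big[u(r+kl)+w_-(\sigma(r+kl))\big],\tag{16}$$

where $\tau^k$ is the $k$-fold iterate. Both are nonincreasing in $r$. The displaced charges contribute $O(1/L)$ to Eq. 12, which vanishes as $L\to\infty$.

The screening layer holds $\kappa|q|/\zeta$ molecules, all at $s\ge d$. The total cost of cancellation is therefore at most

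$$\Delta=\frac{\kappa|q|}{\zeta}\times\begin{cases}2w_-(\tau(d)),&q>0,\\2w_+(d)+w_-(\sigma(d)),&q<0.\end{cases}\tag{17}$$

This proves Eq. 9. Every argument of $u$ in Eq. 17 is at least $\sigma(d)\ge d+l|\cos\theta|$, which gives the stated condition for $\Delta=0$.

### C. Solutes of general shape

Now let $u$ be infinite on a compact cavity and zero on its exterior $\Omega_{\rm O}$. Hydrogens can reach the larger region $\Omega_{\rm H}$ of points less than $l$ from $\Omega_{\rm O}$. The solute's charges, of either sign, lie at a positive distance from $\Omega_{\rm H}$.

We assume that $\Omega_{\rm O}$ is a union of open balls of some radius $A>2.1\,l$, each of which can be moved continuously to infinity within $\Omega_{\rm O}$. Every convex cavity qualifies, as do nonconvex cavities smoothed by a rolling probe of this size. We will prove that

$$\boxed{\,F=\inf\big\{\mathcal F_{\rm el}[\rho]:\ \text{negative charge lies in }\Omega_{\rm O},\ \text{positive charge lies in }\Omega_{\rm H}\big\}}\tag{18}$$

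where the positive and negative parts of $\rho$ have compact support in the stated regions and $D[\rho]$ is finite. The entire hierarchy of multipole constraints thus reduces to a sign condition in a shell of thickness $l$.

#### 1. Potentials that no molecule can exploit

Suppose that $\varphi$ is continuous, vanishes at infinity, and gives no molecule a negative energy:

$$\varphi(\mathbf x+\mathbf a_1)+\varphi(\mathbf x+\mathbf a_2)\ge2\varphi(\mathbf x).\tag{19}$$

Let this hold for all orientations and all $\mathbf x$ in an open ball of radius $A'\ge2.1\,l$, at every stage as the ball is moved to infinity. We show that $\varphi=0$ in the ball, and that $\varphi\ge0$ within $A'+l$ of its center $\mathbf c$.

Take a closed ball about $\mathbf c$ with radius in $[2l,A')$, and let $\varphi$ attain its maximum over it at $\mathbf x$. By Eq. 19, if an oxygen at $\mathbf x$ has both hydrogens in this ball, they also sit at maxima. When $|\mathbf x-\mathbf c|>l$, pointing the bisector at $\mathbf c$ lowers the squared distance to $\mathbf c$ by at least $l^2[2\cos(\theta/2)-1]$. After finitely many steps we reach a maximum within $l$ of $\mathbf c$.

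All orientations there keep both hydrogens in the ball, so every point at distance $l$ is a maximum. One such point lies exactly $l$ from $\mathbf c$. A further step shows that $\mathbf c$ itself is a maximum.

Two centers on the path that are within $2l$ of each other must then have equal values of $\varphi$. Following the path to infinity gives $\varphi(\mathbf c)=0$, and hence $\varphi\le0$ throughout the ball.

For the opposite inequality, put one hydrogen at a point $\mathbf y$. If the oxygen $\mathbf x$ and the other hydrogen both lie in the ball, Eq. 19 gives $\varphi(\mathbf y)\ge2\varphi(\mathbf x)$.

When $2l<|\mathbf y-\mathbf c|<A'+l$, place $\mathbf x$ on the segment from $\mathbf y$ to $\mathbf c$, at a distance $r\in(l,A')$ from $\mathbf c$. The other hydrogen then has squared distance $r^2+l^2-2rl|\cos\theta|$. This is convex in $r$, is below $A'^2$ at $r=l$, and is at most $A'^2$ at $r=A'$ because $2A'|\cos\theta|\ge l$. That hydrogen is therefore in the ball. When $|\mathbf y-\mathbf c|\le2l$, choose $\mathbf x$ at distance $l$ from both $\mathbf y$ and $\mathbf c$, and then step to $\mathbf c$.

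In either case, finitely many steps give $\varphi(\mathbf y)\ge2^k\varphi(\mathbf c)=0$, as required.

#### 2. From potentials to charge densities

Every $\rho_\nu$ is admissible in Eq. 18. Conversely, we show that every admissible $\rho$ is a limit of densities $\rho_\nu$ in the norm $D^{1/2}$. This suffices, because $\mathcal F_{\rm el}$ is continuous in that norm once each solute point charge is replaced by a small uniform sphere, which leaves $\phi_{\rm s}$ unchanged in $\Omega_{\rm H}$.

The densities $\rho_\nu$ form a convex cone. If $\rho$ lay outside its closure, the Hahn–Banach theorem would supply a potential $\varphi\in L^6$ with $\nabla\varphi\in L^2$, such that $\int\varphi\rho_\nu\ge0$ for every $\nu$ but $\int\varphi\rho<0$.

Smooth $\varphi$ with a nonnegative kernel of radius $\delta<A-2.1\,l$. The result $\varphi_\delta$ is continuous and vanishes at infinity. Taking $\nu$ to be one molecule with its position smeared by the same kernel shows that $\varphi_\delta$ obeys Eq. 19 in the probe balls shrunk to radius $A-\delta$.

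By the preceding result, $\varphi_\delta$ vanishes in these balls and is nonnegative within $l$ of them. For small $\delta$, these two regions contain the negative and the positive part of $\rho$, respectively. Thus $\int\varphi_\delta\rho\ge0$, and letting $\delta\to0$ gives a contradiction. This proves Eq. 18.

#### 3. Consequences

Eq. 18 is a convex obstacle problem. Let $\phi_\rho$ be the solvent's potential and set $\Phi=\phi_{\rm s}+\phi_\rho/\kappa$. The optimality conditions are $\Phi=0$ in $\Omega_{\rm O}$ and, in the shell between the two boundaries,

$$\Phi\ge0,\qquad\rho\ge0,\qquad\Phi\rho=0.\tag{20}$$

The position of the dielectric boundary within the shell is an output of the theory.

Let $F_{\rm O}$ and $F_{\rm H}$ be the minima of Eq. 5 for unrestricted charge in $\Omega_{\rm O}$ and $\Omega_{\rm H}$. Eq. 18 gives $F_{\rm H}\le F\le F_{\rm O}$. The lower value is attained if the charge induced on a conductor filling $\Omega_{\rm H}$ is nonnegative, since that charge is then admissible. The upper value is attained if a conductor filling $\Omega_{\rm O}$ leaves $\Phi\ge0$ in the shell, since Eq. 20 then holds.

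By the maximum principle, the first condition is met when all solute charges are negative, and the second when all are positive. The two-radius prescription of Ref. 6 is thereby derived and extended to nonspherical ions. For solutes with charges of both signs, where that prescription is ambiguous, Eq. 20 determines the answer.

## IV. Numerical results

Table I evaluates Eqs. 10 and 17 across the range of solutes studied by CMG. The only inputs are their force-field parameters and the dielectric constant. The gap $\Delta$ never exceeds 1.6 kcal/mol.

**Table I.** Distances (Å) and free energies (kcal/mol) for $q=\pm e$. Values of $\Delta$ are rounded up. The last two columns follow from the fits in Eqs. 2 and 3.

| $R_0$ | $d(+e)$ | $d(-e)$ | $F_0(+e)$ | $F_0(-e)$ | $\Delta(+e)$ | $\Delta(-e)$ | CMG $(+e)$ | CMG $(-e)$ |
|---|---|---|---|---|---|---|---|---|
| 2.40 | 1.85 | 1.68 | −78.8 | −175.5 | 0.1 | 0.9 | −117.6 | −254.2 |
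| 2.70 | 2.10 | 1.98 | −69.5 | −130.6 | 0.1 | 0.9 | −96.6 | −177.2 |
| 3.17 | 2.50 | 2.42 | −58.4 | −93.9 | 0.2 | 1.1 | −76.1 | −118.7 |
| 4.50 | 3.66 | 3.67 | −40.1 | −52.6 | 0.5 | 1.4 | −47.9 | −60.7 |
| 5.50 | 4.54 | 4.62 | −32.3 | −39.5 | 0.7 | 1.6 | −37.5 | −44.5 |

Table II gives the relative asymmetry $\eta$. Rescaling $\nu$ in Eq. 7 shows that $F$ is exactly proportional to $\kappa$, so this prediction does not depend even on the dielectric constant.

**Table II.** Relative asymmetry, Eq. 4.

| $R_0$ (Å) | From Eq. 10 | Range allowed by Eq. 9 | CMG fit |
|---|---|---|---|
| 2.40 | 0.380 | 0.378–0.381 | 0.368 |
| 2.70 | 0.306 | 0.302–0.307 | 0.294 |
| 3.17 | 0.233 | 0.227–0.235 | 0.219 |
| 4.50 | 0.135 | 0.121–0.141 | 0.118 |
| 5.50 | 0.099 | 0.078–0.111 | 0.085 |

Eq. 10 agrees with the fitted asymmetry to within 0.02 at every size. Converted to CMG's coupling through $eb=-\pi\eta/2\kappa$, the five predictions lie within 0.003 of the line

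$$eb=-0.056-3.16R_0^{-2}.\tag{21}$$

The empirical law in Eq. 3 is thus recovered in both form and magnitude. If the predicted $B=\eta/e$ is inserted in Eq. 2, CMG's fitted curves are reproduced to about 2% for all $|q|\le e$ at these sizes. The only fitted quantity that remains is the radius $R$, which the Born model needs as well.

The theory also explains the apparent exponent. For hard spheres, Eq. 11 gives $\eta=l/(2R_0-l)$. For soft spheres, Tables I and II show that $\eta$ stays within 0.03 of $l/(2\bar d-l)$, where $\bar d$ is the mean of the two values of $d$. When $\bar d$ is only a few bond lengths, this function is considerably steeper than $1/R_0$. The inverse square is a good interpolation of it over the simulated range, and is not an asymptotic law.

This steepness distinguishes Eq. 10 from the formula of Mukhopadhyay *et al.* [8], in which $\eta$ is inversely proportional to the ion–oxygen distance. Between $R_0=5.5$ and 2.4 Å, that form increases by a factor of 2.3 or 2.6, according to whether the distance scales as $R_0$ or as $\bar d$. The CMG fit increases by 4.3, and Eq. 10 by 3.8.

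Differentiating Eq. 15 twice gives the susceptibility

$$-F_0''(q)=\frac{\kappa}{d-\lambda}\qquad(q\ne0).\tag{22}$$

It jumps when $q$ changes sign and varies slowly for charges of order $e$. The theory therefore produces the two nearly linear branches of solvent potential seen in simulation [2,14], which the smooth Eq. 2 lacks. It places their junction at $q=0$, however, while simulations find it near $-0.2e$.

Absolute free energies are less accurate. Averaged over the two signs, they are smaller in magnitude than the CMG values by 12% for the largest solute and 32% for the smallest. The cation–anion difference agrees to within 3% for the two largest solutes, but is 17–29% too small for the others. The close agreement in Table II thus owes something to cancellation of errors.

An independent test is provided by the methane-like ion in SPC water of Hummer, Pratt and García [2]. They found that the anion lies 180 kJ/mol below the cation. Removing the contribution of the neutral cavity potential, about 40 kJ/mol per unit charge, leaves a difference near 100 kJ/mol. Eq. 9 gives 102–107 kJ/mol. Eqs. 2 and 3, which were calibrated for a slightly different force field, give 131 kJ/mol. Both theories overestimate the ratio $\eta$, at 0.20 and 0.19 respectively, against a simulated value near 0.15.

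## V. Discussion and Outlook

We have shown that a linear dielectric becomes charge asymmetric, by about the right amount, once its charge density is required to come from rigid molecules. In contrast to the treatment of Ref. 14, the constraints are imposed to all multipole orders, the solution is exact or rigorously bracketed, and the strength of the asymmetry is predicted. The free energy is also finite and concave at every $q$, being a bounded infimum of affine functions, whereas Eq. 2 has a pole at $q=-1/B$.

Several ingredients have clear precedents. The emphasis on geometric constraints is due to CMG, and the picture of hydrogens as the anion's dielectric boundary is much older [2,6,7]. Locating a boundary by balancing electrostatic and repulsive forces is familiar from variational implicit solvent models [18]. To our knowledge, the constrained problem in Eq. 7, its solution in Eqs. 9 and 18, and the prediction of $b(R_0)$ are new.

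Our proofs concern Eq. 7, and not the full statistical mechanics of SPC/E water. The model yields no neutral cavity potential. Its harmonic term omits water's overscreening at molecular wavelengths [19], a likely source of the missing sign-averaged energy. It also neglects the entropy of aligning bonds at the solute's surface. We expect this to matter for weakly charged solutes, and for large ones when $zel/R_0^2$ approaches $k_{\rm B}T$, near $R_0=15$ Å. Weakly charged interfaces indeed respond linearly, with an asymmetry that comes from an orientational offset [20].

Eq. 18 suggests an immediate application. It differs from a standard conductor-like calculation only by a sign constraint in a thin shell, so it becomes a convex quadratic program on discretization, with no sign-specific atomic radii. Its accuracy for polar molecules remains to be tested.

## VI. Methods

No simulations were performed. All predicted values come from direct evaluation of the formulas above, and comparisons with CMG use their published fits rather than their raw data.

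For $u$ we take the Weeks–Chandler–Andersen repulsion [21]. With $x=(R_0/s)^6$ and $s_c=2^{1/6}R_0$,

$$u=4\varepsilon\big(x-\tfrac12\big)^2,\qquad u'=-\frac{48\varepsilon}{s}\,x\big(x-\tfrac12\big)\qquad(s\le s_c).$$

Here $\sqrt u\propto[x-\tfrac12]_+$ is convex. Also $-d\ln|u'|/d\ln s\ge13$, so $q_*$ is nonincreasing for $s\ge13l/11$. We take this value as $s_0$. The core serves only to keep a point hydrogen from collapsing onto the ion, and does not affect Eq. 10 because $d>s_0$ in every case.

The distance $d$ solves $(d-\lambda)^2|u'(d)|=\zeta|q|$. The integral in Eq. 10 equals $(48\varepsilon)^2[G(d)-G(s_c)]$, where

$$G(s)=s\Big(g_4x^4-g_3x^3+\tfrac14g_2x^2\Big),\qquad g_k=\frac1{6k-1}-\frac{\lambda}{3ks}+\frac{\lambda^2}{(6k+1)s^2}.$$

For SPC/E we use $z=0.4238e$, $l=1$ Å, $\theta=109.47^\circ$, $\varepsilon=0.1553$ kcal/mol, $\epsilon=71$ and $e^2=332.06$ kcal Å/mol. For example, $R_0=3.17$ Å and $q=-e$ give $d=2.4235$ Å, and the three terms in Eq. 10 are 233.3, −59.6 and 16.9 kcal/mol. For the methane-like ion in SPC water we use $z=0.41e$, $R_0=3.448$ Å, $\varepsilon=0.2135$ kcal/mol and $\epsilon=65$, which give $F_0(e)=-217$ and $F_0(-e)=-323$ kJ/mol.
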